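\documentclass[a4paper,10pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage{indentfirst}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\title{The Fermat-type equation $x^5+y^5=2z^n$ solved through theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find all coprime integer solutions of $x^5+y^5=2z^n$ for every $n\geq 2$. We also show that if $d>1$ has no prime factor congruent to $1$ modulo $5$, then $x^5+y^5=dz^p$ has only trivial solutions for all large primes $p$. Both proofs use a Frey curve over $\Q(\sqrt5)$. For $d=2$ it leads to newforms with complex multiplication, which we eliminate by integrating products of theta series on modular curves.
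\end{abstract}

\section{Introduction}

The modular method was applied to the equations
\begin{equation}
x^5+y^5=dz^n
\label{main}
\end{equation}
by Billerey \cite{Bil} and Billerey--Dieulefait \cite{BD}, with a Frey curve over $\Q$. Dieulefait and Freitas \cite{DF} used $\Q$-curves to treat $d=2\gamma$ and $d=3\gamma$, where $\gamma$ has no prime factor congruent to $1$ modulo $5$. They covered sets of prime exponents of density $1/4$ and $1/2$, which became $3/4$ in the published version. Billerey, Chen, Dieulefait and Freitas \cite{BCDF} then solved the case $d=3$ for all $n$. For $d=2$ and $n=p$ prime they excluded the solutions with $z$ divisible by $2$, $5$ or $p$, and to our knowledge this equation has remained open. The obstruction is the solution $(1,1,1)$, whose Frey $\Q$-curves have complex multiplication.

A solution $(a,b,c)$ of (\ref{main}) is \textit{primitive} if $\gcd(a,b)=1$, and \textit{trivial} if $|c|\leq 1$. For $d=2$ the trivial primitive solutions are those with $a,b\in\{1,-1\}$. Our results are the following.

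\begin{tm}\label{tm1}
Let $n\geq 2$. The equation $x^5+y^5=2z^n$ has no non-trivial primitive solutions, except for $(3,-1,\pm 11)$ and $(-1,3,\pm 11)$ when $n=2$.
\end{tm}

\begin{tm}\label{tm2}
Let $d>1$ be an integer with no prime factor congruent to $1$ modulo $5$. There is a computable constant $C(d)$ such that, for all primes $p>C(d)$, the equation $x^5+y^5=dz^p$ has no non-trivial primitive solutions.
\end{tm}

Theorem \ref{tm2} includes all the coefficients $2\gamma$ and $3\gamma$, with no congruence condition on $p$. Unlike the bounds in \cite{DF}, its bound depends on $\gamma$, and we have not been able to remove this dependence. The case $d=1$ also remains open. For $x^r+y^r=dz^p$ with $r\geq 11$, Freitas \cite{Fr} recently proved an asymptotic result for infinitely many $d$. His introduction also describes results of Kara, Mocanu and \"Ozman that assume the weak Frey--Mazur conjecture.

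The proof of Theorem \ref{tm1} descends from the argument of Mazur \cite{Maz}, as adapted to non-split Cartan subgroups by Darmon and Merel \cite{DM}. We use a Frey curve $E/\Q(\sqrt5)$ such that $E$ and its conjugate both degenerate at the odd primes dividing $a+b$. This allows us to add the two corresponding points on a modular curve, as Kamienny does in \cite{Kam}, so that quotients of rank zero over $\Q(\sqrt5)$ are not needed. The two points may reduce to different cusps, and we separate these cusps with explicit differentials. Their construction combines two known ideas: products of weight one Eisenstein series give forms of analytic rank zero (Borisov--Gunnells \cite{BG}), and correspondences relate the split and non-split Cartan curves (Chen \cite{Chen}). Theorem \ref{tm2} follows the asymptotic method of Freitas--Siksek \cite{FS}. No computer calculations are needed beyond those in the cited papers.

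\section{Factoring the equation}

Throughout, $d>1$ has no prime factor congruent to $1$ modulo $5$. We put
$$K=\Q(\sqrt5),\qquad \epsilon=\frac{1+\sqrt5}{2},\qquad \kappa=5+2\sqrt5=\sqrt5\,\epsilon^3=4\epsilon^2-1,\qquad \kappa'=5-2\sqrt5 .$$
The field $L=K(\sqrt{-\kappa})$ is $\Q(\zeta_5)$. Both $K$ and $L$ have class number one, the units of $L$ are the $\pm\zeta_5^j\epsilon^k$, and $2$ is inert in $L$. We write $K_2$, $L_2$ for the $2$-adic completions and $\OO$ for the ring of integers of $K_2$.

Given coprime integers $a,b$, let $s=(a+b)/2$ and $t=(a-b)/2$. Then
$$a^5+b^5=2s\phi,\qquad \phi=s^4+10s^2t^2+5t^4=\phi_1\phi_2,$$
where $\phi_1=s^2+\kappa t^2$ and $\phi_2=s^2+\kappa' t^2$. In particular $5\mid\phi$ if and only if $5\mid s$.

\begin{lemma}\label{coprime}
A prime $\fl\nmid 10$ of $K$ divides at most one of $s,t,\phi_1,\phi_2$. If it divides $\phi$, its residue characteristic is congruent to $1$ modulo $5$.
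\end{lemma}
\textbf{Proof:} Since $\kappa\kappa'=5$ and $\kappa-\kappa'=4\sqrt5$, a prime $\fl\nmid10$ dividing two of these numbers divides $s$ and $t$, hence $a$ and $b$. If $\fl\mid\phi$, then $\fl\nmid s$ and the rational number $-a/b$ has order $5$ modulo $\fl$.\qed

We will use the following known results.

\begin{pp}\label{known}
Let $(a,b,c)$ be a non-trivial primitive solution of $x^5+y^5=2z^p$, with $p$ prime.
\begin{enumerate}
\item If $p=2$, then $\{a,b\}=\{3,-1\}$ {\rm(\cite[Theorem 1.1]{BS})}.
\item We have $p\neq3$ {\rm(\cite[Theorem 1.5]{BVY})} and $p\neq 5$ {\rm(\cite[Main Theorem]{DM})}.
\item The integer $c$ is prime to $10p$ {\rm(\cite[Theorems 3 and 4]{BCDF})}.
\end{enumerate}
\end{pp}

So Theorem \ref{tm1} is reduced to prime exponents $p\geq7$. From now on $(a,b,c)$ is a non-trivial primitive solution of (\ref{main}) with $n=p\geq 7$ prime. When $d=2$, the numbers $a,b$ are odd and $s\phi=c^p$. Hence
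\begin{equation}
s=u^p,\qquad \phi=v^p,\qquad \gcd(uv,10p)=1,\qquad t \mbox{ is even and non-zero.}
\label{uv}
\end{equation}
We will need a prime factor of $u$.

\begin{pp}\label{unot1}
If $d=2$, then $u\neq\pm1$.
\end{pp}
\textbf{Proof:} Otherwise, after changing signs, $s=1$. Let $\delta=\sqrt{-\kappa}$. The four conjugates of $1+t\delta$ are pairwise coprime and have product $v^p$. Thus $1+t\delta=\epsilon^k\beta^p$ with $\beta\in\OO_L$, and we may take $k$ even. From $\epsilon^k(\beta^p+\bar\beta^p)=2$ we see that $\beta+\bar\beta$ divides $2$ in $\OO_K$.

As $p\nmid 30$, every unit of $L_2$ has a unique $p$-th root in $L_2$. So $\beta=\epsilon^{-k/p}(1+t\delta)^{1/p}$, and the binomial series gives
$$\frac{\beta+\bar\beta}{2}=\epsilon^{-k/p}(1+m\eta),$$
where
$$m=\binom{1/p}{2}t^2,\qquad \eta=\sum_{n\geq1}\binom{1/p-2}{2n-2}\frac{(-\kappa)^n\,t^{2n-2}}{n(2n-1)}.$$
Here $m$ is a non-zero element of $4\Z_2$, and $\eta\in-\kappa+2\Z_2[\sqrt5]$. Therefore $(\beta+\bar\beta)/2$ is a unit of $\OO_K$. Since $\epsilon^{-k/p}$ has norm $1$, taking norms from $K_2$ to $\Q_2$ gives
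$$\pm1=1+m\,(\mathrm{Tr}\,\eta+m\,\mathrm{N}\eta).$$
The right side is $1$ modulo $4$, so the bracket must vanish. But the bracket is congruent to $-10$ modulo $4$.\qed

\section{The Frey curve}

We apply the usual construction for signature $(p,p,2)$ (see \cite{BS}) to the identity $\phi_1-s^2=\kappa t^2$. This gives the curve
$$E:\ y^2=x^3+2\kappa t\,x^2+\kappa\phi_1\,x$$
over $K$, with
\begin{equation}
c_4=16\kappa(\phi_1-4s^2),\qquad \Delta=-64\kappa^3s^2\phi_1^2 .
\label{inv}
\end{equation}
It has the subgroup $C=\langle(0,0)\rangle$ of order $2$, and all its $2$-torsion is defined over $L$. For $\eta\in K^*$ or $K_2^*$, we denote by $\chi_\eta$ the quadratic character attached to $\sqrt\eta$.

\subsection{The conductor of $E$}

\begin{pp}\label{condodd}
Let $\fl\nmid 10$ be a prime of $K$. Then $E$ has multiplicative reduction at $\fl$ if $\fl\mid s\phi_1$, and good reduction otherwise. The model is minimal at $\fl$ and $\nu_\fl(\Delta)\equiv 2\nu_\fl(d)\pmod p$. If $5\nmid s$, the conductor exponent at $\sqrt5$ is $2$ and inertia acts through a cyclic group of order $4$.
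\end{pp}
\textbf{Proof:} The assertions about $\fl$ follow from (\ref{inv}), Lemma \ref{coprime} and $2s\phi_1\phi_2=dc^p$. If $5\nmid s$, then $c_4$ and $\Delta$ have valuations $1$ and $3$ at $\sqrt5$, so the reduction is of type III.\qed

\begin{pp}\label{cond2}
Suppose $d=2$. The conductor exponent of $E$ at $2$ is $5$, and the inertia group $I_2$ acts on the Tate module through the quaternion group $Q_8$. Moreover:
\begin{enumerate}
\item the representation of $I_2$ is isomorphic to its twist by $\chi_\eta$, for every $\eta\in\OO^*$;
\item the representation of $G_{K_2}$ is induced from $K_2(i)$.
\end{enumerate}
\end{pp}
\textbf{Proof:} By (\ref{uv}), $2\kappa t\equiv0$ and $\kappa\phi_1\equiv-1\pmod 4$. After replacing $x$ by $x+1$ we have $a_4\equiv2$ and $a_6\equiv0\pmod4$, so Tate's algorithm gives type III. Since $\nu_2(\Delta)=6$ and $\nu_2(c_4)=4$, the conductor exponent is $5$ and the reduction is potentially good.

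Up to an affine change, the $x$-coordinates of the points of order $3$ are the roots of $X^4-6c_4X^2-8c_6X-3c_4^2$. The resolvent cubic of this quartic has roots $4(c_4-12\Delta^{1/3})$. With $w=\kappa t^2/s^2\in4\OO$, these roots are $64\kappa s^2e_\varrho$, where
$$e_\varrho=w-3+3\varrho(1+w)^{2/3},\qquad \varrho^3=1 .$$
They all lie in $K_2$. Hence $G_{K_2}$ acts on $E[3]$ through $Q_8$, the preimage of the normal Klein subgroup of $\mathrm{PGL}_2(\F_3)$. If $I_2$ acted through a cyclic group, the conductor exponent would be even. So $I_2$ acts through all of $Q_8$. A Frobenius element that is trivial on $E[3]$ commutes with the image of $I_2$ on the $3$-adic Tate module, and so acts there as a scalar. Thus the representation of $G_{K_2}$ is an unramified twist of the two-dimensional representation of $Q_8$. The latter is induced from each subgroup of index two.

Now fix $\varrho\neq1$. The splitting field of the quartic is totally ramified, and is generated by the square roots of the units $\kappa e_\varrho$ and $\kappa e_{\varrho^2}$. The group $\OO^*/\OO^{*2}$ has order $8$ and contains the unramified class, so the $\chi_\eta$ with $\eta\in\OO^*$ give exactly four characters of $I_2$. These are therefore the four characters of $Q_8$, which proves 1.

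Finally, $(1+w)^{2/3}\equiv1$ and $w\equiv t^2\pmod 8$, so
$$e_\varrho e_{\varrho^2}\equiv (w-3)^2-3(w-3)+9\equiv 3\mbox{ or }7\pmod 8 .$$
As $5$ is a square in $K_2$, so is $-e_\varrho e_{\varrho^2}$. Hence the splitting field contains $i$, which proves 2.\qed

\section{Modularity of $E$}\label{modularity}

The curve $E$ is modular by \cite{FLS}. Its mod $p$ representation $\bar\rho$ is absolutely irreducible when $d=2$, by Proposition \ref{cond2}. For general $d$, it is irreducible once $p>d$ and $p$ exceeds an effective absolute constant, because $E$ is then semistable above $p$ (\cite[Theorem 6]{FS}). In both situations the level lowering theorems of Fujiwara, Jarvis and Rajaei apply (\cite[Theorem 7]{FS}). They give a Hilbert newform $f$ over $K$, of parallel weight $2$ and trivial character, and a prime $\mathfrak{P}\mid p$, such that
\begin{equation}
\bar\rho\simeq\bar\rho_{f,\mathfrak{P}} .
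\label{iso}
\end{equation}
The level of $f$ is the conductor of $E$ with those multiplicative primes removed at which $p$ divides the valuation of the minimal discriminant. By Proposition \ref{condodd}, it divides $2^8\cdot5d$.

In the rest of this section $d=2$, so $f$ has level $2^5(\sqrt5)^2$. We put $M=K(i)$.

\begin{tm}\label{cm}
The newform $f$ has complex multiplication by $M$.
\end{tm}

We prove this by counting. Let $\Pi$ be the set of Hilbert newforms over $K$ of parallel weight $2$ and trivial character which are unramified outside $2\sqrt5$, and which have the same inertial types as $E$ at $2$ and $\sqrt5$. The type at $\sqrt5$ is $\mu\oplus\mu^{-1}$, where $\mu$ is a character of $\F_5^*$ of order $4$.

\begin{lemma}\label{inPi}
The form $f$ belongs to $\Pi$.
\end{lemma}
\textbf{Proof:} Wild inertia at $2$ acts on the $p$-adic representations of $f$ and $E$ through finite $2$-groups. By (\ref{iso}) these two actions are isomorphic, and they are irreducible. So the two representations of $G_{K_2}$ differ by a tame character. This character has trivial square, by comparing determinants, and is therefore unramified.

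At $\sqrt5$ the form $f$ is tame. A generator of tame inertia has eigenvalues $\lambda^{\pm1}$ with $\lambda^5=\lambda^{\pm1}$, so the order of $\lambda$ divides $4$ or $6$. By (\ref{iso}) the order is $4$.\qed

\begin{lemma}\label{eight}
The set $\Pi$ has at most $8$ elements.
\end{lemma}
\textbf{Proof:} Let $\mathfrak{A}\subset M_2(\OO)$ be the order of matrices that are upper triangular modulo $2$. The component at $2$ of a form in $\Pi$ is supercuspidal with conductor exponent $5$. So it has normalized level $3/2$ and contains a ramified simple stratum. By \cite[\S\S13--15 and 25.2]{BH} it contains a character of the group $\OO[\varpi]^*(1+2\mathfrak{A})$, for some generator $\varpi$ of the radical of $\mathfrak{A}$. This group is one of
$$J_\lambda=\left\{\begin{pmatrix}g_1&g_2\\2g_3&g_4\end{pmatrix}\in\mathfrak{A}^*:\ g_1\equiv g_4,\ \ g_3\equiv\lambda g_2\pmod2\right\},\qquad\lambda\in\F_4^* .$$
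The three groups $J_\lambda$ have index $12$ in $\mathfrak{A}^*$ and form one conjugacy class of subgroups. Different forms in $\Pi$ have components at $2$ that are unramified twists of each other, so one character of one $J_\lambda$ serves for all of them. At $\sqrt5$ the components are principal series, and they all contain the character $\mu\otimes\mu^{-1}$ of the Iwahori subgroup.

Let $D$ be the quaternion algebra over $K$ ramified exactly at the two real places, and let $R$ be a maximal order. It has class number one and $R^*/\OO_K^*\simeq A_5$ (see \cite{Dem}). Let $U\subset\hat R^*$ be $J_\lambda$ at $2$, the Iwahori subgroup at $\sqrt5$, and maximal elsewhere. By the Jacquet--Langlands correspondence, the forms in $\Pi$ give linearly independent functions on $D^*\backslash\hat D^*$ that transform under $U$ by the same character. So $\#\Pi$ is at most the number of orbits of $A_5$ on
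$$\hat R^*/U=S\times\mathbb{P}^1(\F_5),\qquad S=\mathrm{GL}_2(\OO)/J_\lambda .$$
The set $S$ maps onto $\mathbb{P}^1(\F_4)$ with fibres of size $12$, so $\#(\hat R^*/U)=360$.

We lift elements of $A_5$ to units of reduced norm $1$, and count fixed points. For elements of order $3$ the characteristic polynomial is irreducible over $\F_5$, and for those of order $5$ it is irreducible over $\F_4$. These elements have no fixed points. Each of the $15$ involutions lifts to some $g$ with $g^2=-1$, which fixes two points of $\mathbb{P}^1(\F_5)$. Since $\det(g-1)=2$, the reduction of $g$ modulo $2$ is unipotent and not scalar. So $g$ fixes a single point of $\mathbb{P}^1(\F_4)$, and after conjugation we may assume $g\in\mathfrak{A}^*$. Each of the three groups $J_\lambda$ is the stabilizer of four points in the fibre over this point. An element lying in two of them is scalar modulo $2$, so $g$ fixes at most four points of $S$. The number of orbits is therefore at most $(360+15\cdot4\cdot2)/60=8$.\qed

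\begin{lemma}\label{onecm}
Some form in $\Pi$ has complex multiplication by $M$.
\end{lemma}
\textbf{Proof:} Let $\omega$ be the quadratic idele class character of $K$ attached to $M$. By Proposition \ref{cond2}, the representation of $E$ at $2$ is induced from a character $\xi$ of $K_2(i)^*$. Its determinant is unramified, so $\xi=\omega$ on $\OO^*$. The prime $\sqrt5$ splits in $M$, and $\OO_M/\sqrt5\simeq\F_5\times\F_5$.

Define a character $\Psi$ of $M_\infty^*\times\hat\OO_M^*$ as follows. At $2$ it is $\xi$, at $\sqrt5$ it is $(x,y)\mapsto\mu(x/y)$, and at the other finite places it is trivial. At infinity it is $(z_1,z_2)\mapsto (z_1/|z_1|)(z_2/|z_2|)^{\pm1}$, with a sign to be chosen. Then $\Psi$ agrees with $\omega$ on $K_\infty^*\times\hat\OO_K^*$, so $\Psi(\epsilon)=\Psi(-1)=1$. Changing the sign multiplies $\Psi(i)$ by $-1$, so we can arrange that $\Psi(i)=1$.

Now $\Psi$ is trivial on $\OO_M^*=\langle i,\epsilon\rangle$, and so extends to a Hecke character of $M$. As $K$ has class number one, its restriction to the ideles of $K$ is $\omega$. The automorphic induction of $\Psi$ lies in $\Pi$.\qed

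\textbf{Proof of Theorem \ref{cm}:} The eight characters $\chi_\eta$ with $\eta\in\langle-1,\epsilon,\sqrt5\rangle$ act on $\Pi$ by twisting. Indeed they preserve the type at $2$ by Proposition \ref{cond2}, and the type at $\sqrt5$ because $\mu^3=\mu^{-1}$. If $f$ had trivial stabilizer, its orbit would be all of $\Pi$ by Lemma \ref{eight}. Every stabilizer would then be trivial, contradicting Lemma \ref{onecm}.

So $f=f\otimes\chi_\eta$ for some $\chi_\eta\neq1$. Since $f$ is holomorphic of weight $2$, the field $K(\sqrt\eta)$ is totally imaginary, hence equal to $M$ or $L$. It is not $L$, because $2$ is unramified in $L$ and $I_2$ acts irreducibly.\qed

\begin{cor}\label{iota}
There is an endomorphism $\iota$ of $E[p]$ with $\iota^2=-1$ and $\det\iota=1$, such that $G_M$ commutes with $\iota$ and $G_K$ preserves $\{\iota,-\iota\}$.
\end{cor}
\textbf{Proof:} By Theorem \ref{cm}, $\bar\rho(G_M)$ is abelian. The group $\bar\rho(I_2\cap G_M)$ is cyclic of order $4$ in $\bar\rho(I_2)\simeq Q_8$. Take $\iota$ to be a generator, and note that $G_K=I_2G_M$.\qed

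\section{Eliminating Newforms}

\subsection{The case $d=2$}

Let $\zeta=e^{2\pi i/p}$, and let $\chi$ be the non-trivial Dirichlet character modulo $4$. We say that a regular differential on a curve $Y/\Q$ has \textit{rank zero} if it is a linear combination of differentials pulled back by $\Q$-homomorphisms $\mathrm{Jac}(Y)\to A$, where $A(\Q(i))$ is finite. Let $g$ be a classical newform of weight $2$ and trivial character with
\begin{equation}
L(g,1)\,L(g\otimes\chi,1)\neq0 .
\label{nonvan}
\end{equation}
By Kolyvagin--Logach\"ev \cite{KL} and Kato \cite[Corollary 14.3]{Kato}, the abelian variety attached to $g$ has finitely many points over $\Q(i)$. So $g(n\tau)\,d\tau$ has rank zero on every $X_0(N)$ on which it is defined.

For $p\equiv3\pmod4$, let $X=X_0(2)\times_{X(1)}X_{ns}^+(p)$. This curve classifies triples $(\mathcal{E},C,\pm\iota)$, where $C$ is a subgroup of order $2$ of the elliptic curve $\mathcal{E}$, and $\iota\in\mathrm{End}(\mathcal{E}[p])$ satisfies $\iota^2=-1$. For $j\in\F_p^*$, define $\iota_j$ on the $p$-torsion of the Tate curve $\mathbb{G}_m/z^{p\Z}$ by
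$$\iota_j(z)=\zeta^j,\qquad \iota_j(\zeta^j)=z^{-1}.$$
The triple $(\mathbb{G}_m/z^{p\Z},\mu_2,\pm\iota_j)$ defines a cusp $\infty_j$ of $X$, with local parameter $z$.

The following theorem is proved in Section \ref{finding}.

\begin{tm}\label{diff}
Let $p\geq7$ be a prime.
\begin{enumerate}
\item There is a newform $g$ of level $p$ or $2p$ satisfying {\rm(\ref{nonvan})}.
\item Let $p\equiv3\pmod4$ and $m\in\F_p^*$. There is a differential $\omega_m$ of rank zero on $X$ whose expansion at each cusp $\infty_j$ lies in $\Z[\zeta,1/2p][[z]]\,dz$ and has constant term
$$B(j,m)=\frac{p+1}{4}\,\mathbf{1}_{m=\pm j}+\sum_{w\in\F_p,\ w^2=-j^2-m^2}\zeta^w .$$
\end{enumerate}
\end{tm}

By Proposition \ref{unot1} we can choose a prime $\ell\mid u$, and $\ell\nmid10pt$ by (\ref{uv}) and Lemma \ref{coprime}. Fix an embedding $\bar\Q\subset\bar\Q_\ell$, and let $\nu$ be the valuation with $\nu(\ell)=1$.

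\begin{lemma}\label{integrate}
Let $Y$ be $X$ or $X_0(2p)$, let $\omega$ be a differential of rank zero on $Y$, and let $P_1+P_2$ be a divisor rational over $\Q(i)$. Suppose that, over $\bar\Q_\ell$, each $P_r$ is obtained from the Tate curve at some cusp by giving the local parameter a value $z_r$ with $\nu(z_r)\geq1$. Suppose also that the expansion of $\omega$ at this cusp is $\ell$-integral, with constant term $b_r$. Then
$$\nu(b_1z_1+b_2z_2)>\min(\nu(z_1),\nu(z_2)).$$
\end{lemma}
\textbf{Proof:} Let $Q_1,Q_2$ be the two cusps. Cuspidal divisors of degree zero are torsion (Manin--Drinfeld), so a multiple of the class of $P_1+P_2-Q_1-Q_2$ is rational over $\Q(i)$. Its image in each of the varieties $A$ is torsion. Hence the $\ell$-adic abelian integrals satisfy
$$\int_{Q_1}^{P_1}\omega+\int_{Q_2}^{P_2}\omega=0 .$$
The curve $Y$ has good reduction at $\ell$, and $P_r$ lies in the residue disc of $Q_r$. So both integrals are computed term by term (see \cite{Col}). As $\ell\geq3$, we have $\nu(z_r^n/n)>\nu(z_r)$ for $n\geq2$.\qed

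Let $\sigma\in G_{\Q(i)}$ satisfy $\sigma(\sqrt5)=-\sqrt5$. Over $\bar\Q_\ell$ the curves $E$ and ${}^\sigma\!E$ are Tate curves, with parameters $q_1$ and $q_2$. By (\ref{inv}), $j(E)$ is $-64\kappa t^2/s^2$ times a unit congruent to $1$. The same holds for ${}^\sigma\!E$ with $\kappa'$ in place of $\kappa$. So $\nu(q_1)=\nu(q_2)=2p\,\nu(u)$, and $q_1/q_2$ is congruent to $\kappa'/\kappa$. Since $\kappa+\kappa'=10$ and $p$ is odd, we obtain
\begin{equation}
\nu(z_1+z_2)=\nu(z_1)=\nu(z_2)\geq2\qquad\mbox{whenever } z_1^p=q_1,\ z_2^p=q_2 .
\label{nocancel}
\end{equation}
On both curves the node of the reduction is different from $(0,0)$. Hence $C$ and ${}^\sigma C$ correspond to $\mu_2$. We now distinguish two cases.\medskip

\textbf{The primes $p\equiv1\pmod4$.} The endomorphism $\iota$ of Corollary \ref{iota} has two eigenlines, both stable under $G_M$. Choose one, $V$, that is different from $\mu_p$. Then $P_1=(E,C+V)$ lies in $X_0(2p)(M)$, and with $P_2=\sigma P_1$ the divisor $P_1+P_2$ is rational over $\Q(i)$.

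Let $\omega=\sum a_n(g)q^n\,dq/q$, with $g$ as in Theorem \ref{diff}. The line $V$ is generated by a $p$-th root $z_1$ of $q_1$, so $P_1$ lies near the cusp $(\mathbb{G}_m/z^{p\Z},\mu_2+\langle z\rangle)$. As $g$ is an eigenvector of the Atkin--Lehner involution $w_p$, the expansion of $\omega$ at this cusp is $\pm\sum a_n(g)z^n\,dz/z$.

If $\sigma V\neq\mu_p$, then $P_2$ lies near the same cusp, with $z_2^p=q_2$. Lemma \ref{integrate} then contradicts (\ref{nocancel}). If $\sigma V=\mu_p$, then $P_2$ lies near $\infty$, with parameter $q_2$. Lemma \ref{integrate} then gives $\nu(\pm z_1+q_2)>\nu(z_1)$, which is false because $\nu(q_2)=p\,\nu(z_1)$.\medskip

\textbf{The primes $p\equiv3\pmod4$.} Now $P_1=(E,C,\pm\iota)$ lies in $X(K)$. Let $P_2=\sigma P_1$. As $\iota$ has no eigenline, $\iota(\mu_p)$ is generated by a $p$-th root $z_1$ of $q_1$. So $P_1$ lies near a cusp $\infty_{j_1}$, with parameter $z_1$. In the same way $P_2$ lies near a cusp $\infty_{j_2}$, with parameter a $p$-th root $z_2$ of $q_2$. By Lemma \ref{integrate}, the unit $y=z_2/z_1$ satisfies
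\begin{equation}
B(j_1,m)+y\,B(j_2,m)\equiv0\qquad\mbox{for all }m\in\F_p^*,
\label{rel}
\end{equation}
modulo the maximal ideal of $\bar\Z_\ell$.

Suppose $m\neq\pm j$. If $j^2+m^2$ is a square modulo $p$, then $B(j,m)=0$. If it is not, then $B(j,m)=\zeta^w+\zeta^{-w}$ with $w\neq0$, which is a unit.

Assume first that $j_1=\pm j_2$. There are $(p+1)/2\geq4$ values of $m$ for which $j_1^2+m^2$ is not a square, and one of them is different from $0,\pm j_1$. Then (\ref{rel}) gives $y\equiv-1$, contradicting (\ref{nocancel}).

Assume now that $j_1\neq\pm j_2$. To contradict (\ref{rel}) it is enough to find $m\neq 0,\pm j_1,\pm j_2$ such that
$$h(m)=(m^2+j_1^2)(m^2+j_2^2)$$
is not a square, since exactly one of the $B(j_r,m)$ is then zero and the other is a unit. The polynomial $h$ has no roots in $\F_p$, and $h(0)$ is a square. By the Hasse bound for $Y^2=h(m)$, it takes a non-square value at least $(\sqrt p-1)^2/2$ times. This number exceeds $4$ when $p\geq19$. When $p=11$ we may scale so that $j_1=1$. For $j_2^2=3,4,5,9$ we then take $m^2=9,5,9,5$ respectively.

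Finally let $p=7$, and put $\lambda_w=\zeta^w+\zeta^{-w}$. Multiplying $j$ and $m$ by the same element of $\F_7^*$ replaces $B(j,m)$ by a Galois conjugate. So, up to Galois conjugation, we may assume $\{j_1,j_2\}=\{1,2\}$. We have
$$\det\begin{pmatrix}B(1,1)&B(2,1)\\B(1,3)&B(2,3)\end{pmatrix}=\det\begin{pmatrix}2&\lambda_3\\ \lambda_2&\lambda_1\end{pmatrix}=\lambda_1-\lambda_2=-\zeta^{-2}(1-\zeta)(1-\zeta^3).$$
This is a unit at every prime not above $7$, which contradicts (\ref{rel}).\medskip

So there are no non-trivial primitive solutions for any prime $p\geq7$. By Proposition \ref{known}, a non-trivial primitive solution with exponent $n$ forces $n$ to be a power of $2$, with $\{a,b\}=\{3,-1\}$ and $c^{n/2}=\pm11$. Hence $n=2$, and Theorem \ref{tm1} follows.

\subsection{The case $d>2$}

Let $p>d$ be large enough for (\ref{iso}) to hold. The form $f$ belongs to a finite computable set that depends only on $d$. Let $\fq\nmid10dp$ be a prime of $K$. Modulo $\mathfrak{P}$, the eigenvalue $a_\fq(f)$ is congruent to $a_\fq(E)$ if $E$ has good reduction at $\fq$, and to $\pm(\mathrm{N}\fq+1)$ otherwise. All its conjugates have absolute value at most $2\sqrt{\mathrm{N}\fq}$ by \cite{Bla}. Taking norms, we obtain:
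\begin{itemize}
\item[$(*)$] Fix $\fq\nmid10d$. If $p$ exceeds a computable bound depending on $d$ and $\fq$, then $E$ has good reduction at $\fq$ and $a_\fq(f)=a_\fq(E)$.
\end{itemize}

\textbf{The solutions with $5\mid s$.} As in \cite{Fr}, we use a second Frey curve to force a fixed prime to divide $a+b$. The curve $F_{a,b}$ of \cite{DF} and \cite{BCDF} is, in our notation,
$$F:\ y^2=x^3+4t\,x^2-\frac{\phi_2}{\sqrt5}\,x .$$
Let $F_0$ be this curve for $(s,t)=(0,1)$. It has $j$-invariant $(50+26\sqrt5)^3$, so it has complex multiplication by $\Z[\sqrt{-5}]$. By \cite[Proposition 4]{BCDF}, if $5\mid s$ and $p\geq11$, then $\bar\rho_{F,p}$ is isomorphic to $\bar\rho_{F_0,p}$ or to its twist by $\chi_2$.

Consider the prime $1301=36^2+5$. It is congruent to $1$ modulo $5$, so it splits in $K$ and does not divide $d$. By $(*)$, applied at both primes above it, we may assume that $1301\nmid s\phi$ and $p>1301$. Let $\fq\mid1301$. The curve $F$ has good reduction at $\fq$, and the Hasse bound gives $a_\fq(F)=\pm a_\fq(F_0)=\pm72$. So its Frobenius is $\pm36\pm\sqrt{-5}$, which generates $\Z[\sqrt{-5}]$.

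By Deuring's theory there are exactly two curves over $\bar\F_{1301}$ with this endomorphism ring. As $2$ ramifies in the ring, each has exactly one subgroup of order $2$ that is stable under it. The isomorphism class of the pair $(F,\langle(0,0)\rangle)$ is measured by $a_4/(a_2^2-4a_4)=-\phi_2/4\phi_1$. The curve $F_0$ and its conjugate give two distinct classes modulo $\fq$, which must be the two possible ones. Therefore
$$\phi_2/\phi_1\equiv\kappa'/\kappa\quad\mbox{or}\quad\phi_2/\phi_1\equiv\kappa/\kappa'\pmod\fq .$$
The first congruence gives $1301\mid s$, which we have excluded. The second gives $1301\mid s^2+10t^2$. This is impossible, since $-10$ is not a square modulo $1301$.\medskip

\textbf{The solutions with $5\nmid s$.} Here $5\nmid d$. If $d=2^\alpha$ with $\alpha\geq2$, there are no solutions for $p\geq13$ by \cite[Theorem 3.1]{BD}. So we may assume that some prime $\fl\nmid10$ of $K$ divides $d$. By Proposition \ref{condodd}, $\fl$ exactly divides the level of $f$.

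The curve $E$ has a point of order $2$ over $K$ and full $2$-torsion over $L$. So $(*)$ bounds $p$, unless $f$ has the following property:
\begin{itemize}
\item[$(**)$] For all $\fq\nmid10d$, the number $\mathrm{N}\fq+1-a_\fq(f)$ lies in $2\Z$, and it lies in $4\Z$ if $\fq$ splits in $L$.
\end{itemize}
Assume $(**)$. Then $f$ has rational eigenvalues and is Steinberg at $\fl$. So it corresponds to an elliptic curve $E_f/K$ whose conductor is the level of $f$ (\cite[Theorem 8]{FS}). By the Chebotarev density theorem, $E_f$ has a point of order $2$ over $K$, and we can write it as $y^2=x^3+Ax^2+Bx$.

Over a finite field of odd characteristic, such a curve has order divisible by $4$ only if $A^2-4B$ or $B$ is a square. By Chebotarev again, one of these two numbers is a square in $L$. Passing to the $2$-isogenous curve interchanges their square classes. So we may assume that $E_f$ has full $2$-torsion over $L$.

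We claim that it then has full $2$-torsion over $K$. If not, it has the form $y^2=x(x-\alpha)(x-\bar\alpha)$ with $\alpha\in L\setminus K$, and
$$j(E_f)=256\,\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2},\qquad \lambda=\alpha/\bar\alpha\neq1 .$$
Suppose that $\lambda$ has non-zero valuation at a prime $\mathfrak{Q}$ of $L$. Then $\mathfrak{Q}\neq\bar{\mathfrak{Q}}$, so $\mathfrak{Q}$ lies above a prime congruent to $1$ modulo $5$, and $j(E_f)$ is not integral at $\mathfrak{Q}$. But $E_f$ has good reduction at such primes. Hence $\lambda$ is a unit. All its conjugates have absolute value $1$, so $\lambda^{10}=1$ by Kronecker's theorem. Then $j(E_f)$ is integral at $\fl$, where $E_f$ has multiplicative reduction. This contradiction proves the claim.

A curve with full $2$-torsion over $K$ has a quadratic twist that is semistable at $\sqrt5$. So inertia at $\sqrt5$ acts on its $p$-torsion through a group of order dividing $2p$. This contradicts (\ref{iso}) and Proposition \ref{condodd}.

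We have shown that each $f$ either fails $(**)$ at some prime $\fq$, or belongs to a curve with full $2$-torsion over $K$ and cannot satisfy (\ref{iso}). A finite search finds the prime or the curve, so the resulting bound on $p$ is computable. Together with Theorem \ref{tm1}, this proves Theorem \ref{tm2}.

\section{Finding $\omega_m$}\label{finding}

It remains to prove Theorem \ref{diff}. With $q=e^{2\pi i\tau}$, let
$$\theta(\tau)=\sum_{x,y\in\Z}q^{x^2+y^2}=\sum_{n\geq0}r(n)q^n=1+4q+4q^2+4q^4+8q^5+\cdots .$$
This is the Eisenstein series of weight $1$, level $4$ and character $\chi$. For $e\geq0$ put
$$\Theta_e(\tau)=\theta(\tau)\,\theta(p^e\tau)\in M_2(\Gamma_0(4p^e)).$$

\begin{lemma}\label{rankin}
The cuspidal part of $\Theta_e$ is a linear combination of forms $g(n\tau)$, where $g$ runs over newforms satisfying {\rm(\ref{nonvan})}.
\end{lemma}
\textbf{Proof:} Let $g$ be a newform that does not satisfy (\ref{nonvan}), and let $V_e$ be the span of the forms $g(n\tau)$ in $S_2(\Gamma_0(4p^e))$. We show by induction on $e$ that $\Theta_e$ is orthogonal to $V_e$. There are no cusp forms of level $4$, so let $e\geq1$ and $N=4p^e$. By Hecke's summation, the Eisenstein series
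$$\mathcal{G}(\tau,s)=\sum_{(k,l)\in\Z^2,\ p\nmid l}\frac{\chi(l)\,(\mathrm{Im}\,\tau)^s}{(Nk\tau+l)\,|Nk\tau+l|^{2s}}$$
takes at $s=0$ the value $2L(1,\chi)\left(\theta(p^e\tau)-\chi(p)p^{-1}\theta(p^{e-1}\tau)\right)$.

Let $h=g(n\tau)\in V_e$. By Rankin's method (see \cite[\S2]{Shi}), the Petersson product of $h$ with $\theta\,\mathcal{G}(\cdot,\bar s)$ is
$$L(2s+1,\chi)\sum_{k\geq1}a_k(h)\,r(k)\,k^{-s-1},$$
up to a factor that is holomorphic at $s=0$. Apart from a constant and the factors at $2$ and $p$, this expression has the same Euler product as $L(g,s+1)L(g\otimes\chi,s+1)$. Its factors at $2$ and $p$ converge near $s=0$, because $a_k(g)=O(k^{2/3})$. So it vanishes at $s=0$, and $\Theta_e-\chi(p)p^{-1}\Theta_{e-1}$ is orthogonal to $V_e$.

The trace to level $4p^{e-1}$ maps $V_e$ into $V_{e-1}$. So $\Theta_{e-1}$ is orthogonal to $V_e$ by induction, and the lemma follows.\qed

\textbf{Proof of Theorem \ref{diff}, part 1:} Since $p\geq7$, we have
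$$U_2\Theta_1=1+4q+4q^2+0\cdot q^3+\cdots\in M_2(\Gamma_0(2p)).$$
Every Eisenstein series of level $2p$ satisfies $a_3=4a_1$, so this form has a non-zero cuspidal part. As $U_2$ commutes with the Hecke operators prime to $2p$, Lemma \ref{rankin} gives the required newform.\qed

From now on $p\equiv3\pmod4$. Let $\vartheta(\tau)=\theta(\tau/2)$. It is a form of weight $1$ for the group $\Gamma'$ of matrices in $\Gamma(2)$ with upper left entry congruent to $1$ modulo $4$, and $\Gamma(2)=\pm\Gamma'$.

Let $\mathcal{E}_\tau=\C/(\Z+\Z\tau)$. We label its subgroups of order $p$ by $\mathbb{P}^1(\F_p)$, with $x\leftrightarrow\langle(\tau+x)/p\rangle$ and $\infty\leftrightarrow\langle1/p\rangle$. Put
$$\vartheta_x(\tau)=\vartheta\Big(\frac{\tau+\tilde x}{p}\Big)\quad(x\in\F_p),\qquad\qquad\vartheta_\infty(\tau)=-p\,\vartheta(p\tau),$$
where $\tilde x$ is an even integer congruent to $x$. Up to a common factor, these are the weight one transforms of $\vartheta$ by the matrices
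$$\begin{pmatrix}1&\tilde x\\0&p\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}-p&0\\0&-1\end{pmatrix}.$$
Consider the integer matrices of determinant $p$ that are congruent to the identity modulo $2$ and have upper left entry congruent to $1$ modulo $4$. This set is stable under $\Gamma'$ on both sides, and the matrices above represent its orbits under left multiplication. Hence $\Gamma'$ permutes the $\vartheta_x$ in the same way as it permutes the subgroups of order $p$.

Let $\iota$ be an endomorphism of $\mathcal{E}[p]$ with $\iota^2=-1$, and let $x\neq y$ be subgroups of order $p$. As $\iota$ has no eigenline, there is a unique $k=k_\iota(x,y)\in\F_p$ with $y=(\iota+k)x$. For fixed $x$, the map $y\mapsto k_\iota(x,y)$ is a bijection onto $\F_p$. Moreover $k_\iota(y,x)=k_{-\iota}(x,y)=-k_\iota(x,y)$. So for $m\in\F_p^*$ we have
\begin{equation}
\sum_{y\neq x}\zeta^{mk_\iota(x,y)}=\sum_{y\neq x}\zeta^{mk_\iota(y,x)}=0\qquad\mbox{for each }x.
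\label{rows}
\end{equation}
For $\iota\in\mathrm{End}(\mathcal{E}_\tau[p])$, with constant matrix in the basis $(1/p,\tau/p)$, define
$$H_{\iota,m}=\sum_{x\neq y}\zeta^{mk_\iota(x,y)}\,\vartheta_x\vartheta_y .$$
The sum is over ordered pairs, so $H_{-\iota,m}=H_{\iota,m}$.

\begin{lemma}\label{descend}
There is a differential of rank zero on $X$ which, for every $\iota$, pulls back to $(H_{\iota,m}(\tau)+H_{\iota,m}(\tau+p))\,d\tau$ under $\tau\mapsto(\mathcal{E}_\tau,\langle1/2\rangle,\pm\iota)$.
\end{lemma}
\textbf{Proof:} We first check that $H_{\iota,m}$ is a cusp form. Every cusp is fixed by a unipotent element of $\Gamma(4)\subset\Gamma'$ that is non-trivial modulo $p$. This element permutes $p$ of the forms $\vartheta_x$ cyclically, so these $p$ forms have the same constant term at the cusp. By (\ref{rows}), the constant term of $H_{\iota,m}$ is then zero.

Let $Y$ be the modular curve classifying $(\mathcal{E},C,C',x,y)$, where $C\neq C'$ have order $2$ and $x\neq y$ have order $p$. The cyclic isogeny $\mathcal{E}/(C'+x)\to\mathcal{E}/(C+y)$ identifies $Y$ with $X_0(4p^2)$ over $\Q$. The point $(\mathcal{E}_\tau,\langle1/2\rangle,\langle\tau/2\rangle,0,\infty)$ corresponds to $\tau/2p$, and $\Theta_2(\tau/2p)=\vartheta(\tau/p)\vartheta(p\tau)$. So a constant multiple $\Omega$ of the differential attached to $\Theta_2$ pulls back to $\vartheta_x\vartheta_y\,d\tau$ under
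$$\tau\mapsto(\mathcal{E}_\tau,\langle1/2\rangle,\langle\tau/2\rangle,x,y).$$
This holds for $(x,y)=(0,\infty)$, and then for all pairs, since $\Gamma'$ permutes them transitively.

For $k\in\F_p$, let $Z_k$ be the curve classifying $(\mathcal{E},C,C',x,y,\iota)$ with $k_\iota(x,y)=k$. It maps to $Y$ by forgetting $\iota$, and to $X$ by keeping $(\mathcal{E},C,\pm\iota)$. Both maps are defined over $\Q$. Let $\Phi_k$ be the pull-back from $Y$ to $Z_k$, followed by the trace to $X$, and put
$$\omega=\frac12\sum_{k\in\F_p}\zeta^{mk}\,\Phi_k(\Omega).$$
The trace is a sum over the pairs $(x,y)$, the two signs of $\iota$ and the two choices of $C'$. The substitution $\tau\mapsto\tau+p$ exchanges the two choices of $C'$ and fixes the basis of the $p$-torsion. So $\omega$ has the stated pull-back, and in particular it is cuspidal.

Each $\Phi_k$ preserves cusp forms and Eisenstein series. We may therefore replace $\Omega$ by its cuspidal part in the definition of $\omega$. That part has rank zero by Lemma \ref{rankin}, and so does $\omega$, because the $\Phi_k$ are defined over $\Q$.\qed

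\textbf{Proof of Theorem \ref{diff}, part 2:} Let $z=e^{2\pi i\tau/p}$. On $\mathcal{E}_\tau=\C^*/z^{p\Z}$, the endomorphism $\iota_j$ sends $\tau/p$ to $j/p$, and $j/p$ to $-\tau/p$. For distinct $x,y\in\F_p$ this gives
$$k_{\iota_j}(x,y)=\frac{xy+j^2}{j(y-x)},\qquad k_{\iota_j}(x,\infty)=\frac xj .$$
With exponents of $\zeta$ computed in $\F_p$, we have
$$\vartheta_x=1+4\zeta^{x/2}z^{1/2}+4\zeta^xz+\cdots,\qquad \vartheta_\infty=-p+O(z^{p^2/2}).$$
So $H_{\iota_j,m}$ lies in $\Z[\zeta][[z^{1/2}]]$, and $H_{\iota_j,m}(\tau)+H_{\iota_j,m}(\tau+p)$ is twice the part with integral powers of $z$. It is enough to show that the coefficient of $z$ in $H_{\iota_j,m}$ is $-16p\,B(j,m)$. A constant multiple of the differential in Lemma \ref{descend} is then the required $\omega_m$.

Writing $k=k_{\iota_j}$, this coefficient is
$$\sum_{x\neq y\in\F_p}\zeta^{mk(x,y)}\left(4\zeta^x+4\zeta^y+16\zeta^{(x+y)/2}\right)-4p\sum_{x\in\F_p}\zeta^x\left(\zeta^{mx/j}+\zeta^{-mx/j}\right).$$
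By (\ref{rows}), the sum of $\zeta^{mk(x,y)}$ over $y\in\F_p\setminus\{x\}$ is $-\zeta^{mx/j}$. The sum of $\zeta^{mk(y,x)}$ over the same set is $-\zeta^{-mx/j}$. So the terms other than those with $\zeta^{(x+y)/2}$ add up to
$$-4(p+1)\sum_{x\in\F_p}\zeta^x\left(\zeta^{mx/j}+\zeta^{-mx/j}\right)=-4p(p+1)\,\mathbf{1}_{m=\pm j}.$$

In the remaining sum put $x=\alpha-\beta$ and $y=\alpha+\beta$, with $\beta\neq0$. Let $G=\sum_{\alpha\in\F_p}\zeta^{\alpha^2}$, so that $G^2=-p$. Completing the square in $\alpha$, and then substituting $n=mj/2\beta$, we get
$$\sum_{\beta\neq0}\sum_{\alpha}\zeta^{\alpha+m(\alpha^2-\beta^2+j^2)/2j\beta}=G\sum_{n\neq0}\Big(\frac np\Big)\zeta^{\,n-(j^2+m^2)/4n}.$$
The last sum is a Sali\'e sum, and equals $G\sum_{w^2=-j^2-m^2}\zeta^w$ (see \cite[Lemma 12.4]{IK}). Hence the coefficient of $z$ is
$$-4p(p+1)\,\mathbf{1}_{m=\pm j}-16p\sum_{w^2=-j^2-m^2}\zeta^w=-16p\,B(j,m),$$
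as required.\qed

\end{document}
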